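\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Multivalued backward stochastic differential equations with oblique subgradients: the exact range of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
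\maketitle

\begin{abstract}
We determine the matrices $H$ for which the backward stochastic variational inequality
\[
-dY_t+H(t,Y_t)\partial\varphi(Y_t)(dt)\ni F(t,Y_t,Z_t)dt-Z_tdB_t,\qquad Y_T=\eta,
\]
has a unique strong solution whatever the convex function $\varphi$, the Lipschitz generator $F$ and the terminal value $\eta$. Let $H$ be deterministic, $C^1$, bounded, uniformly positive and Lipschitz in $y$. The equation is well posed for all square integrable data if and only if $H$ is symmetric and independent of $y$. It is well posed for all bounded data, or all sub-Gaussian data, if and only if $H(t,y)=\lambda(t,y)S_t$ with $\lambda$ scalar and $S$ symmetric. In dimension at least three this condition is necessary even for reflection in convex bodies. An Osgood modulus for $S$ suffices, and both this condition and the Gaussian exponent are optimal. For an arbitrary smooth symmetric $H(t,y)$ and an arbitrary $\varphi$, we prove strong existence and uniqueness when the data are bounded uniformly continuous functionals of a possibly degenerate diffusion, and for generic terminal values.
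\end{abstract}

\textbf{2020 AMS Subject Classification:} 60H10, 34A60, 49J40

\section{Introduction}

Nonlinear backward stochastic differential equations (BSDEs) go back to Pardoux and Peng \cite{PP}. Gegout-Petit and Pardoux \cite{GP} reflected their solutions in a convex set, and Pardoux and R\u{a}\c{s}canu \cite{PR} replaced the normal cone of the set by the subdifferential of any convex function. Both works rest on monotonicity. This property is lost when the reflection is oblique, as it is in optimal switching (Hu and Tang \cite{HT}).

Gassous, R\u{a}\c{s}canu and Rotenstein introduced oblique subgradients, first for forward equations \cite{GRR12} and then, in \cite{GRR}, for the backward stochastic variational inequality
\begin{equation}\label{eq}
\left\{\begin{array}{l}
-dY_t+H(t,Y_t)\partial\varphi(Y_t)(dt)\ni F(t,Y_t,Z_t)dt-Z_tdB_t,\quad t\in[0,T],\smallskip\\
Y_T=\eta,
\end{array}\right.
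\end{equation}
with a smooth symmetric matrix $H\ge aI$. Theorem 5 of \cite{GRR} (we use the arXiv numbering) gives a unique strong solution under three restrictions: $H$ does not depend on $y$, the Lipschitz constant of $F$ in $z$ is less than $\sqrt a$, and $\eta$ satisfies an exponential moment condition. For $H=H(t,y)$, Theorem 7 of \cite{GRR} gives a weak solution, in a Markovian framework and for a generator independent of $z$. Uniqueness is stated there but not proved.

The closest later work is that of Chassagneux and Richou \cite{CR}, where $\varphi$ is the indicator of a convex set. For smooth symmetric $H(t,y)$ they obtain existence and uniqueness if the set is of class $C^2$ and the martingale closed by $\eta$ is BMO, with a sufficiently large exponential moment for its bracket. Without smoothness they prove existence in a Markovian framework, under a domination condition on the law of the forward process. They also give an example of non-uniqueness, in which $H$ is discontinuous.

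One would like to extend Theorem 5 of \cite{GRR} to every smooth $H(t,y)$, keeping $\varphi$ arbitrary. We show that this is impossible and find exactly how far the theorem extends. It holds for the matrices $\lambda(t,y)S_t$, with $\lambda$ scalar and $S$ symmetric, and uniqueness fails for \emph{every} other deterministic matrix, already for bounded data. On the way we remove the restriction on the Lipschitz constant and identify the optimal time regularity and the critical integrability. We then show that the failure of uniqueness is exceptional. For every smooth symmetric $H(t,y)$ and every $\varphi$, there is a unique strong solution for bounded data that depend continuously enough on the Brownian path, and for generic terminal values. Here $F$ may depend on $z$, and no Markov property or non-degeneracy is needed.

Several of our tools come from elsewhere. The weight $H^{-1}$ is due to Lions and Sznitman \cite{LS} and is used in \cite{GRR,CR}. The truncated penalization is adapted from \cite{CR}. Mollifying the coefficients of an energy in time is an idea of Colombini, De Giorgi and Spagnolo \cite{CDS}. For the slicing of BMO martingales see Delbaen and Tang \cite{DT} and Jackson and \v{Z}itkovi\'{c} \cite{JZ}, and for decoupling see Geiss and Ylinen \cite{GY}. Category arguments for BSDEs appear in Bahlali, Mezerdi and Ouknine \cite{BMO}. Ours follows the same scheme as that of Wang \cite{W}, who obtains a criterion for uniqueness, and generic uniqueness, for a family of quadratic systems without reflection.

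Section 2 contains the hypotheses and the statements, and Section 3 the estimates common to all the proofs. Sections 4 and 5 prove the two well-posedness theorems. Section 6 constructs the equations with two solutions. Auxiliary facts are collected in an Annex.

\section{Setting the problem}

The following assumptions are in force throughout.

\begin{enumerate}
\item[$(H_1)$] $B$ is an $\R^k$-valued Brownian motion, $k\ge1$, and $\{\cF_t\}$ is its augmented filtration. We write $\E_t=\E[\,\cdot\,|\cF_t]$.

\item[$(H_2)$] $H:\Omega\times[0,T]\times\R^d\to\R^{d\times d}$ is progressively measurable and continuous in $(t,y)$. For some constants $a,b,\Lambda>0$,
\[
\ip{H(t,y)u}{u}\ge a|u|^2,\qquad |H(t,y)|\le b,\qquad |H(t,y)-H(t,y')|\le\Lambda|y-y'|.
\]
Symmetry is not assumed. We write $G=H^{-1}$.

\item[$(H_3)$] $\varphi:\R^d\to(-\infty,+\infty]$ is proper, convex and lower semicontinuous.

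\item[$(H_4)$] $F$ is progressively measurable and, for some $L\in L^2(0,T;\R_+)$ and some constant $\ell$,
\[
|F(t,y,z)-F(t,y',z')|\le L(t)|y-y'|+\ell|z-z'|.
\]
The terminal value $\eta$ is $\cF_T$-measurable, and $\E\zeta^2<\infty$, where
\[
\zeta=\Big(|\eta|^2+|\varphi(\eta)|+\int_0^T|F(t,0,0)|^2dt\Big)^{1/2}.
\]
\end{enumerate}

We call $(\varphi,F,\eta)$ the \emph{data}. They are \emph{bounded} if $\zeta\in L^\infty$, and \emph{sub-Gaussian} if $\E e^{\delta\zeta^2}<\infty$ for some $\delta>0$. Let $\cS^2$ be the space of continuous adapted processes with $\E\sup_t|Y_t|^2<\infty$, and $\LL^2$ the space of progressively measurable processes in $L^2(\Omega\times[0,T])$.

\begin{definition}
A \emph{strong solution} of (\ref{eq}) is a triplet $(Y,Z,U)\in\cS^2\times\LL^2\times\LL^2$ such that $U_t\in\partial\varphi(Y_t)$, $d\PP\otimes dt$-a.e., and
\[
Y_t+\int_t^TH(s,Y_s)U_sds=\eta+\int_t^TF(s,Y_s,Z_s)ds-\int_t^TZ_sdB_s,\qquad t\in[0,T].
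\]
The equation is \emph{well posed} if it has exactly one strong solution.
\end{definition}

The feedback process of \cite{GRR} is $K_t=\int_0^tU_sds$. Since $H$ is invertible, $Y$ determines both $Z$ and $U$.

\begin{definition}
The matrix $H$ is \emph{separable} if $H(t,y)=\lambda(t,y)S_t$, where $\lambda$ is scalar, $S$ is progressively measurable, symmetric and positive definite, and $S,S^{-1}$ are bounded.
\end{definition}

Equivalently, $H(t,y)$ is symmetric and proportional to $H(t,0)$. A \emph{modulus} is a continuous concave nondecreasing function $\rho$ on $\R_+$ that vanishes exactly at $0$. It is an \emph{Osgood modulus} if $\int_0^1dr/\rho(r)=\infty$. Examples are the Lipschitz and log-Lipschitz moduli.

\begin{theorem}\label{T1}
Let $H=\lambda S$ be separable, with $|S_t-S_s|\le\rho(|t-s|)$ for an Osgood modulus $\rho$. Then (\ref{eq}) is well posed in each of the following cases:
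\begin{enumerate}
\item[(i)] $\lambda$ does not depend on $y$;
\item[(ii)] the data are sub-Gaussian;
\item[(iii)] $\varphi$ is the indicator of a closed convex set.
\end{enumerate}
Moreover, $|Y_t|^2+\E_t\int_t^T(|Z_s|^2+|U_s|^2)ds\le C(1+\E_t\zeta^2)$ for all $t$.
\end{theorem}

Case (i) already contains the existence and uniqueness result of \cite[Theorem 5]{GRR}, whose proof uses a bound on $dH/dt$. The next theorem is the converse.

\begin{theorem}\label{T2}
Let $H$ be deterministic.
\begin{enumerate}
\item[(a)] If $H$ is not separable, then (\ref{eq}) has two strong solutions for some data of the following form: $\varphi(y)=|y-A_0|+|y-A_1|$, $F$ is a bounded process independent of $(y,z)$, and $\eta$ takes two values.
\item[(b)] If $H$ is not separable and $d\ge3$, then (\ref{eq}) has two strong solutions for some bounded data in which $\varphi$ is the indicator of a compact convex set with nonempty interior.
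\item[(c)] If $H$ is separable, of class $C^1$, and depends on $y$, then (\ref{eq}) has two strong solutions for some data with $\E e^{\zeta^p}<\infty$ for all $p\in(0,1)$.
\end{enumerate}
\end{theorem}

Together, the two theorems give the following classification.

\begin{corollary}
Let $H$ be deterministic and of class $C^1$.
\begin{enumerate}
\item[(i)] Equation (\ref{eq}) is well posed for all data if and only if $H$ is symmetric and independent of $y$.
\item[(ii)] It is well posed for all bounded data if and only if $H$ is separable. It is then well posed for all sub-Gaussian data.
\item[(iii)] Let $d\ge3$ and let $\varphi$ range over the indicators of closed convex sets. The equation is well posed for all bounded data if and only if $H$ is separable. It is then well posed for all data.
\end{enumerate}
\end{corollary}

For the remaining matrices we must restrict the data. Let $\hat B$ be an independent copy of $B$, on a product space. For $I=(s,t]$ put $B^I=\int_0^\cdot(\mathbf 1_{I^c}dB+\mathbf 1_Id\hat B)$. If $\xi$ is a functional of $B$, then $\xi^I$ denotes the same functional of $B^I$, as in \cite{GY}.

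\begin{definition}
The terminal value $\eta$ is \emph{regular} if
\[
\lim_{h\to0}\ \sup_{I=(s,t],\ t-s\le h}\big\|\E_s|\eta-\eta^I|^2\big\|_{L^\infty}=0 .
\]
The generator $F$ is \emph{regular} if, for every $R$, the same holds with $|\eta-\eta^I|$ replaced by $\int_0^T\sup_{|y|,|z|\le R}|F-F^I|(r,y,z)\,dr$.
\end{definition}

\begin{remark}
Deterministic generators are regular. Next, let $X$ solve an SDE driven by $B$, with Lipschitz coefficients and a bounded, possibly degenerate, diffusion coefficient. The Burkholder--Davis--Gundy and Gronwall inequalities give $\E_s\sup_r|X_r-X^I_r|^2\le C(t-s)$. By Chebyshev's inequality, $\eta=g(X_\cdot)$ is regular for every bounded uniformly continuous $g$ on the path space. So is $F=f(t,X_t,y,z)$ if $f$ is bounded and uniformly continuous in $x$, uniformly in $t$ and locally uniformly in $(y,z)$.
\end{remark}

Let $\cD_\varphi$ be the set of $\eta\in L^2(\cF_T;\R^d)$ with $\varphi(\eta)\in L^1$, equipped with the distance $\|\eta-\eta'\|_{L^2}+\|\varphi(\eta)-\varphi(\eta')\|_{L^1}$. We will see that it is completely metrizable.

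\begin{theorem}\label{T3}
Let $H$ be deterministic, symmetric and of class $C^{1,2}([0,T]\times\R^d)$. Let $F$ be regular, with $\int_0^T|F(t,0,0)|^2dt\in L^\infty$.
\begin{enumerate}
\item[(a)] If $\eta$ is regular and $\eta,\varphi(\eta)$ are bounded, then (\ref{eq}) is well posed.
\item[(b)] There is a dense $G_\delta$ set $\mathcal R\subset\cD_\varphi$, containing all these terminal values, such that (\ref{eq}) is well posed for every $\eta\in\mathcal R$. If $\eta_j\to\eta\in\mathcal R$ in $\cD_\varphi$, then any strong solutions with terminal values $\eta_j$ converge in $\cS^2$ to the solution with terminal value $\eta$.
\end{enumerate}
\end{theorem}

The last statement shows that the Osgood condition and the exponent $2$ in Theorem \ref{T1} are optimal. It also shows that the uniqueness assertion of \cite[Theorem 7]{GRR} fails in the Markovian framework of that paper.

\begin{proposition}\label{P}
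Equation (\ref{eq}) has two strong solutions in each of the following situations.
\begin{enumerate}
\item[(a)] Given any modulus $\rho$ that is not Osgood: for $d=2$, some deterministic symmetric $H(t)$ with $|H(t)-H(s)|\le C\rho(|t-s|)$, and some bounded deterministic data.
\item[(b)] For $d=1$, $H(y)=2-\sin3y$, and some data with $\E e^{\zeta^p}<\infty$ for all $p\in(0,2)$.
\item[(c)] For $d=2$, $k=1$, $X_t=e^{B_t-t/2}$ and
\[
H(y)=\begin{pmatrix}2&\sin y_1\\ \sin y_1&2\end{pmatrix},\qquad \varphi(y)=\tfrac12y_2^2,\qquad F(y)=(0,2y_2),\qquad \eta=(0,-X_T).
\]
Here the two solutions have different laws.
\end{enumerate}
\end{proposition}

\begin{remark}
Two questions are not treated here. We do not classify the matrices for indicator functions when $d=2$. For non-separable $H$, we do not claim existence for every terminal value.
\end{remark}

\section{Approximating problems and a priori estimates}

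In Sections 3--5 we assume, as in \cite{GRR}, that $\varphi\ge\varphi(0)=0$. To reduce to this case, take $\hat u_0\in\partial\varphi(u_0)$ and pass to $(Y-u_0,Z,U-\hat u_0)$. Then $\varphi$, $H$ and $F$ become
\[
\varphi(y+u_0)-\varphi(u_0)-\ip{\hat u_0}{y},\qquad H(t,y+u_0),\qquad F(t,y+u_0,z)-H(t,y+u_0)\hat u_0 .
\]
This changes $1+\zeta$ by a bounded factor, and it preserves our hypotheses and the topology of $\cD_\varphi$.

Let $\varphi_n$ and $J_n$ be the truncated Moreau--Yosida regularization and resolvent of Annex 7.1. Put $\varphi_\infty=\varphi$ and $J_\infty y=y$. For $n\in\mathbb N^*\cup\{\infty\}$, an \emph{$n$-solution} is a strong solution of (\ref{eq}) with $\varphi_n$ in place of $\varphi$. It satisfies $U\in\partial\varphi(J_nY)$. For finite $n$ the gradient $\nabla\varphi_n$ is bounded and Lipschitz, so $F-H\nabla\varphi_n$ is a Lipschitz generator. Hence there is exactly one $n$-solution $(Y^n,Z^n,U^n)$ (see \cite{PP} and \cite[Chapter 5]{PRbook}).

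For an $n$-solution we write
\[
\beta_t=H(t,Y_t)U_t-F(t,Y_t,Z_t),\qquad\text{so that}\qquad dY_t=\beta_tdt+Z_tdB_t .
\]
The positive constants $C,c$ may change from line to line, and never depend on $n$.

\begin{lemma}\label{Lap}
There is $C=C(a,b,L,\ell,T)$ such that every $n$-solution, $n\le\infty$, satisfies, a.s.\ for all $t$,
\begin{equation}\label{ap}
|Y_t|^2+\E_t\int_t^T\big(|Z_s|^2+|U_s|^2+|\beta_s|^2\big)ds\le C\,\E_t\zeta^2 .
\end{equation}
Moreover, for finite $n$,
\begin{equation}\label{res}
\E\int_0^T|Y_s-J_nY_s|^2ds\le C\big(n^{-1}\E\zeta^2+\E(\zeta^2-n)^+\big).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{The subgradient.} Put $Y_s=\eta$ and $\beta_s=0$ for $s>T$. The process $\varphi_n(Y)$ is integrable on $\Omega\times[0,T]$, because $0\le\varphi_n(Y_s)\le\ip{U_s}{Y_s}$. For $h>0$ and a.e.\ $s\le T$, the subdifferential inequality gives
\[
\E_s\Big\langle U_s,\int_s^{s+h}\beta_rdr\Big\rangle\le\E_s\varphi_n(Y_{s+h})-\varphi_n(Y_s).
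\]
Apply $\E_t$ and integrate over $s\in[t,T]$. Since $0\le\varphi_n\le\varphi$, the right-hand side becomes at most $h\,\E_t\varphi(\eta)$. Dividing by $h$ and letting $h\to0$, we get $\E_t\int_t^T\ip{U_s}{\beta_s}ds\le\E_t\varphi(\eta)$. By $(H_2)$, $(H_4)$ and Young's inequality,
\begin{equation}\label{ub}
\E_t\int_t^T(|U_s|^2+|\beta_s|^2)ds\le C_0\,\E_t\Big[\zeta^2+\int_t^T\big(L^2(s)|Y_s|^2+|Z_s|^2\big)ds\Big].
\end{equation}

\textbf{Step 2.} \emph{The energy.} Apply It\^o's formula to $|Y|^2$ and use $2|Y||\beta|\le|\beta|^2/(2C_0)+2C_0|Y|^2$. With (\ref{ub}) this gives
\[
|Y_t|^2+\frac12\E_t\int_t^T|Z_s|^2ds\le C\,\E_t\Big[\zeta^2+\int_t^T(1+L^2(s))|Y_s|^2ds\Big].
\]
Gronwall's lemma yields $\E_r|Y_t|^2\le C\E_r\zeta^2$ for $r\le t$, and (\ref{ap}) follows for each $t$. Both sides are continuous processes, so it holds for all $t$ simultaneously.

\textbf{Step 3.} \emph{The resolvent.} By (\ref{my}), $|Y-J_nY|^2\le n^{-2}|U|^2+|Y|^2\mathbf 1_{|U|=n}$. Now use $|Y_t|^2\le Cn+C\E_t(\zeta^2-n)^+$ and $\mathbf 1_{|U|=n}\le n^{-2}|U|^2$.
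\end{proof}

To compare an $n$-solution $(Y,Z,U)$ with an $n'$-solution $(Y',Z',U')$, for the same $H$ and $\varphi$, we write
\[
\Delta=Y'-Y,\qquad\Gamma=Z'-Z,\qquad\cE=\ip{\Delta}{U'-U}^- .
\]
By monotonicity, $\cE=0$ if $n=n'$. In general, $\cE\le(|Y-J_nY|+|Y'-J_{n'}Y'|)|U'-U|$. Lemma \ref{Lap} therefore gives
\begin{equation}\label{def}
\E\int_0^T\cE_tdt\longrightarrow0\qquad\text{as }n\wedge n'\to\infty,
\end{equation}
uniformly over families of terminal values for which $\zeta^2$ is uniformly integrable.

\begin{lemma}\label{Llim}
If a subsequence of $(Y^n)$ converges in $\cS^2$, then its limit $Y$ is the first component of a strong solution.
\end{lemma}

\begin{proof}
It\^o's formula gives $\E\int_0^T|Z^n-Z^m|^2dt\le2\E\int_0^T|Y^n-Y^m||\beta^n-\beta^m|dt$. By (\ref{ap}), $Z^n\to Z$ in $\LL^2$ along the subsequence. Along a further subsequence $U^n\rightharpoonup U$ in $\LL^2$, and then $H(\cdot,Y^n)U^n\rightharpoonup H(\cdot,Y)U$. So the integral equation passes to the limit. Finally, $U^n\in\partial\varphi(J_nY^n)$, and $J_nY^n\to Y$ in $\LL^2$ by (\ref{res}). The realization of $\partial\varphi$ in $\LL^2$ is maximal monotone, so its graph is strongly--weakly sequentially closed \cite{Br}. Thus $U\in\partial\varphi(Y)$.
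\end{proof}

\section{Strong existence and uniqueness for $H(t,y)=\lambda(t,y)S_t$}

\begin{proof}[Proof of Theorem \ref{T1}]
By $(H_2)$, the function $\lambda$ is Lipschitz in $y$ and lies between two positive constants. In case (iii) the sets $\partial\varphi(y)$ are cones, so replacing $U$ by $\lambda(\cdot,Y)U$ reduces the problem to $H=S$. It remains to treat (i) and (ii). Put $\iota=0$ in case (i) and $\iota=1$ in case (ii). Consider an $n$-solution and an $n'$-solution with the given data, and let $\varepsilon=\E\int_0^T\cE_tdt$.

\smallskip\textbf{Step 1.} \emph{A mollified energy.} For $0<r\le1/2$ let $P_t=r^{-1}\int_{t-r}^tS_{s\vee0}^{-1}ds$. This process is adapted, symmetric, bounded and uniformly positive definite, and
\[
|P_t-S_t^{-1}|\le C\rho(r),\qquad|\dot P_t|\le C\rho(r)/r .
\]
Write $\lambda=\lambda(t,Y_t)$ and $\lambda'=\lambda(t,Y'_t)$. Then
\begin{align*}
\ip{P\Delta}{S(\lambda'U'-\lambda U)}&\ge\lambda'\ip{\Delta}{U'-U}+(\lambda'-\lambda)\ip{\Delta}{U}-C\rho(r)|\Delta|(|U|+|U'|)\\
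&\ge-C\big(\cE+\iota|U||\Delta|^2+\rho(r)|\Delta|(|U|+|U'|)\big).
\end{align*}
Note that $\rho(r)/r\ge\rho(1)$. By It\^o's formula and Young's inequality, Lemma \ref{LA} applies to $Q=\ip{P\Delta}{\Delta}$ with
\[
\Xi=C\Big[\Big(L+\frac{\rho(r)}r+\iota|U|\Big)|\Delta|^2+\rho(r)|\Delta|(|U|+|U'|)+\cE\Big].
\]

\textbf{Step 2.} \emph{The estimate at one scale.} Define
\[
x(t)=\Big(\E\sup_{[t,T]}|\Delta|^2\Big)^{1/2},\qquad\mu(s,t)=\int_s^t\big(1+L(v)+\|U_v\|_{L^2}+\|U'_v\|_{L^2}\big)dv .
\]
The function $x$ is continuous and nonincreasing, with $x(T)=0$. By (\ref{ap}), $\mu(0,T)\le C$. Let $s<t$ with $0<x(s)\le1/2$, and choose $r=x(s)$.

In case (ii) put $\Theta=\sup_v(\E_v\zeta^2)^{1/2}$. The Jensen and Doob inequalities give $\PP(\Theta>R)\le Ce^{-\delta R^2}$. By (\ref{ap}), $|\Delta|\le C\Theta$ and $\E_v\int_v^t|U_w|dw\le C\sqrt{t-s}\,(\E_v\zeta^2)^{1/2}$ for $v\in[s,t]$. Lemma \ref{LB} gives
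\[
\E\int_s^t|U||\Delta|^2dv\le C\sqrt{t-s}\,\big(Rr^2+\E\Theta^3\mathbf 1_{\Theta>R}\big)\le Cr^2\sqrt{(t-s)\log(1/r)},
\]
where we took $R^2=4\delta^{-1}\log(1/r)$. In both cases, Lemma \ref{LA} now yields
\begin{equation}\label{scale}
r^2\le C_1\Big[x(t)^2+\varepsilon+r\rho(r)\mu(s,t)+r^2\sqrt{\mu(s,t)\log(1/r)}\Big].
\end{equation}

\textbf{Step 3.} \emph{Summation over the scales.} Fix $\vartheta\in(0,1/2]$ with $C_1\vartheta^2\le1/4$. Put $r_j=\vartheta^j$ and $a_j=r_j/\rho(r_j)$. The sequence $(a_j)$ is nonincreasing by concavity, and $\sum a_j=\infty$ by the Osgood condition. By Cauchy condensation, $\sum_m\min(2^ma_{2^m},1)=\infty$, and therefore
\begin{equation}\label{div}
\sum_j\min(a_j,1/j)=\infty .
\end{equation}

Let $1\le i\le J$, and suppose that $x(0)\ge r_i$ and $C_1\varepsilon\le r_J^2/4$. Choose $t_i<t_{i+1}<\cdots$ with $x(t_j)=r_j$. For $i\le j\le J$, inequality (\ref{scale}) on $[t_j,t_{j+1}]$ gives
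\[
\frac12\le C\Big(\frac{\mu(t_j,t_{j+1})}{a_j}+\sqrt{j\,\mu(t_j,t_{j+1})}\Big),\qquad\text{so}\qquad\mu(t_j,t_{j+1})\ge c\min(a_j,1/j).
\]
By (\ref{div}), this contradicts $\mu(0,T)\le C$ if $J=J(i)$ is large enough. Hence $C_1\varepsilon\le r_{J(i)}^2/4$ implies $x(0)<r_i$.

By (\ref{def}), $(Y^n)$ is thus a Cauchy sequence in $\cS^2$, and Lemma \ref{Llim} gives a solution. For two solutions we have $\varepsilon=0$, hence $x(0)=0$. The final estimate of the theorem is (\ref{ap}).
\end{proof}

\section{Strong existence and uniqueness for general $H(t,y)$}

In this section $H$ is as in Theorem \ref{T3}. The weight $G(t,Y_t)$ produces a term $|Z|^2|\Delta|^2$, which can be absorbed when $Z$ is small on short intervals.

Fix $c_0>0$. The next lemma provides a number $\varepsilon_0>0$. We say that a deterministic partition $s_0<\dots<s_N=T$ \emph{slices} $Z$ if
\[
\E_s\int_s^{s_{j+1}}|Z_r|^2dr\le\varepsilon_0\qquad\text{for all }j<N\text{ and }s\in[s_j,s_{j+1}].
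\]

\begin{lemma}\label{Lst}
There is $\varepsilon_0>0$, depending only on $c_0,H,L,\ell,T$, with the following property. Let $(Y,Z,U)$ be an $n$-solution for data $(\varphi,F,\eta)$ with $\zeta\le c_0$, and let $s_0<\dots<s_N=T$ slice $Z$. Let $(Y',Z',U')$ be an $n'$-solution for any data $(\varphi,F',\eta')$ with the same $L$ and $\ell$. Put
\[
g_t=|F-F'|(t,Y_t,Z_t),\qquad\xi=(\zeta'^2-c_0^2)^+ .
\]
Then, with $C_N$ depending only on $N,c_0,H,L,\ell,T$,
\begin{equation}\label{st}
\E_{s_0}\sup_{[s_0,T]}|\Delta|^2\le C_N\,\E_{s_0}\Big[|\eta-\eta'|^2+\Big(\int_{s_0}^Tg_tdt\Big)^2+\int_{s_0}^T\cE_tdt+\xi\Big].
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{ap}), $|Y|\le C$. So $G(t,Y_t)$ is an It\^o process whose drift is bounded by $C(1+|\beta|+|Z|^2)$ and whose diffusion coefficient is bounded by $C|Z|$. By symmetry,
\begin{align*}
\ip{G(t,Y)\Delta}{H(t,Y')U'-H(t,Y)U}&=\ip{\Delta}{U'-U}+\ip{G(t,Y)\Delta}{(H(t,Y')-H(t,Y))U'}\\
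&\ge-\cE-C|U'||\Delta|\min(|\Delta|,1).
\end{align*}
Let $\tau=\inf\{t\ge s_0:\E_t\xi\ge1\}\wedge T$ and $Q_t=\ip{G(t,Y_t)\Delta_t}{\Delta_t}$. In It\^o's formula for $Q$, the covariation of $G$ and $\Delta$ contributes at most $C|Z||\Delta||\Gamma|$, and the martingale integrand is at most $C|\Delta|(|\Gamma|+|Z||\Delta|)$. After Young's inequality, Lemma \ref{LA} applies with
\[
\Xi=C\big(\alpha|\Delta|^2+g|\Delta|+\cE+|U'||\Delta|\mathbf 1_{t>\tau}\big),\qquad\alpha=1+L+|\beta|+|U'|\mathbf 1_{t\le\tau}+|Z|^2 .
\]

On $\{s<\tau\}$ we have $\E_s\zeta'^2\le c_0^2+1$. Refine the partition so that its mesh is at most $h$. By (\ref{ap}) and the Cauchy--Schwarz inequality,
\[
\E_s\int_s^{s_{j+1}}\alpha_tdt\le\varepsilon_0+C\sqrt h,\qquad s\in[s_j,s_{j+1}].
\]
By Lemma \ref{LB}, $\alpha|\Delta|^2$ is integrable, and its contribution is absorbed by the left-hand side of (\ref{basic}) once $\varepsilon_0$ and $h$ are small. We fix them accordingly. Using Young's inequality for the term $g|\Delta|$, we get
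\[
\E_{s_0}\sup_{[s_j,s_{j+1}]}|\Delta|^2\le C\,\E_{s_0}\Big[|\Delta_{s_{j+1}}|^2+\Big(\int_{s_0}^Tg\,dt\Big)^2+\int_{s_0}^T\cE\,dt+\int_\tau^T|U'||\Delta|dt\Big].
\]
Since $\E_\tau\xi\ge1$ on $\{\tau<T\}$, estimate (\ref{ap}) gives
\[
\E_\tau\int_\tau^T|U'||\Delta|dt\le C\,\mathbf 1_{\tau<T}(1+\E_\tau\xi)\le2C\,\E_\tau\xi .
\]
Backward induction on $j$ proves (\ref{st}).
\end{proof}

The proofs of Lemmas \ref{Lap} and \ref{Lst} remain valid in the filtration generated by $(B,\hat B)$, in which both $B$ and $B^I$ are Brownian motions. We use this to propagate the slicing backward in time, by steps of fixed length.

\begin{lemma}\label{Lsl}
If $F$ and $\eta$ are regular and $\zeta\le c_0$, then some partition of $[0,T]$ slices all the processes $Z^n$, $n<\infty$.
\end{lemma}

\begin{proof}
Suppose that a partition of $[t_1,T]$ with $N$ intervals slices all the $Z^n$. This is vacuously true for $t_1=T$. It suffices to extend the partition to $[(t_1-\delta)^+,T]$, with $\delta>0$ independent of $t_1$ and $N$.

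\smallskip\textbf{Step 1.} \emph{The variables $Y^n_{t_1}$ are regular, uniformly in $n$.} Let $I=(s,t]\subset[0,t_1]$. The triplet $(Y^n,Z^n,U^n)^I$ is the $n$-solution for the data $(\varphi,F^I,\eta^I)$ and the Brownian motion $B^I$. On $[t_1,T]$, $B^I$ has the same increments as $B$. We may thus apply (\ref{st}) on $[t_1,T]$, with $\cE=0$ and $\xi=0$.

Take $R\ge\sup_n\|Y^n\|_\infty$. Projecting $Z^n$ on the ball of radius $R$ gives
\[
g_r\le\sup_{|y|,|z|\le R}|F-F^I|(r,y,z)+2\ell R^{-1}|Z^n_r|^2 .
\]
Also, by (\ref{ap}),
\[
\E_{t_1}\Big(\int_{t_1}^T|Z^n_r|^2dr\Big)^2=2\E_{t_1}\int_{t_1}^T|Z^n_r|^2\Big(\E_r\int_r^T|Z^n_v|^2dv\Big)dr\le C .
\]
Condition (\ref{st}) on $\cF_s$. Letting first $t-s\to0$ and then $R\to\infty$, we obtain
\begin{equation}\label{reg}
\lim_{h\to0}\ \sup_n\ \sup_{I=(s,t]\subset[0,t_1],\ t-s\le h}\big\|\E_s|Y^n_{t_1}-(Y^n_{t_1})^I|^2\big\|_{L^\infty}=0 .
\end{equation}

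\textbf{Step 2.} \emph{Extension of the partition.} Let $(t_1-\delta)^+\le s<t\le t_1$. Applying $\E_t-\E_s$ to the equation on $[s,t_1]$ gives
\[
\int_s^tZ^n_rdB_r=(\E_t-\E_s)Y^n_{t_1}-(\E_t-\E_s)\int_s^{t_1}\beta^n_rdr .
\]
The variable $(Y^n_{t_1})^I$ does not involve the increments of $B$ on $I$, so $\E[(Y^n_{t_1})^I|\cF_t]=\E_sY^n_{t_1}$. Jensen's inequality and (\ref{ap}) then give
\[
\E_s\int_s^t|Z^n_r|^2dr\le2\,\E_s|Y^n_{t_1}-(Y^n_{t_1})^I|^2+C_2\delta,
\]
with $C_2$ independent of $t_1$ and $N$. Take $\delta=\varepsilon_0/(2C_2)$. By (\ref{reg}), every sufficiently fine partition of $[(t_1-\delta)^+,t_1]$ gives the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{Step 1.} \emph{Part (a).} By Lemma \ref{Lsl}, we can apply (\ref{st}) with $s_0=0$ to $Y^n$, $n<\infty$, and to any $n'$-solution $Y'$ with the same data, $n'\le\infty$. This gives $\|Y^n-Y'\|_{\cS^2}^2\le C\,\E\int_0^T\cE\,dt$. By (\ref{def}), $(Y^n)$ is a Cauchy sequence and converges to any strong solution. Lemma \ref{Llim} completes the proof of (a).

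\smallskip\textbf{Step 2.} \emph{The space $\cD_\varphi$.} The functional $\Phi(\eta)=\E\varphi(\eta)$ is lower semicontinuous on $L^2$. Suppose that $\eta_j\to\eta$ in $L^2$ and $\Phi(\eta_j)\to\Phi(\eta)<\infty$. By lower semicontinuity of $\varphi$ and dominated convergence, $\E(\varphi(\eta)-\varphi(\eta_j))^+\to0$. Hence $\varphi(\eta_j)\to\varphi(\eta)$ in $L^1$. So $\cD_\varphi$ is homeomorphic to the graph
\[
\{(\eta,r):r\ge\Phi(\eta)\}\setminus\bigcup_j\{(\eta,r):r\ge\Phi(\eta)+1/j\}.
\]
This is a $G_\delta$ subset of $L^2\times\R$, so $\cD_\varphi$ is completely metrizable.

The terminal values of part (a) are dense in $\cD_\varphi$. Indeed, $\eta\mathbf 1_{|\eta|+\varphi(\eta)\le j}\to\eta$, so we may assume that $\eta$ takes values in the compact convex set $\{y:|y|+\varphi(y)\le j\}$. Let $W$ be the vector of increments of $B$ on a dyadic grid, and write $\E[\eta|W]=\psi(W)$. Put $\psi_\epsilon(w)=\E\psi(\sqrt{1-\epsilon^2}\,w+\epsilon W)$. This function is Lipschitz and takes values in the same set, so $\psi_\epsilon(W)$ is as in (a). These variables approximate $\eta$ in $L^2$, and $\Phi(\psi_\epsilon(W))\le\Phi(\eta)$ by Jensen's inequality. Hence they approximate $\eta$ in $\cD_\varphi$.

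\smallskip\textbf{Step 3.} \emph{Part (b).} Let $O_m$ be the union of all open sets $O\subset\cD_\varphi$ with the following property: for some finite $n_0$, the $n$-solutions with $n_0\le n\le\infty$ and terminal value in $O$ form a set of diameter at most $1/m$ in $\cS^2$. Put $\mathcal R=\bigcap_mO_m$. For $\eta\in\mathcal R$, the sequence $(Y^n)$ is Cauchy, so a solution exists by Lemma \ref{Llim}. Uniqueness and the convergence statement follow from the definition of $\mathcal R$.

It remains to show that $\mathcal R$ contains every $\eta$ of part (a). Let $\eta_j\to\eta$ in $\cD_\varphi$ and $n_j\to\infty$, the value $\infty$ being allowed. Let $Y'^j$ be an $n_j$-solution with terminal value $\eta_j$. Then $\zeta_j^2\to\zeta^2$ in $L^1$, so $\E(\zeta_j^2-c_0^2)^+\to0$. Compare $Y'^j$ with the $j$-solution $Y^j$ for $\eta$. By (\ref{st}) and (\ref{def}), $\|Y'^j-Y^j\|_{\cS^2}\to0$. Thus all such sequences converge to the solution for $\eta$, which implies $\eta\in\mathcal R$.
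\end{proof}

\section{Non-uniqueness}

\subsection{The scheme of the constructions}

Let $H$ be deterministic. We build two processes $Y$ and $Y'=Y+\Delta$ forward in time. They start from distinct deterministic values in $Dom(\varphi)$ and merge before $T$. Their common final value defines $\eta$.

The starting time $t_0$ may be positive. On $[0,t_0]$ we then take $F=0$. For a deterministic terminal value at $t_0$, the processes $Y^n$ are deterministic and, by (\ref{ap}), bounded in $H^1(0,t_0)$. The Arzel\`a--Ascoli theorem and Lemma \ref{Llim} therefore extend both solutions to $[0,t_0]$.

Fix a selection $u(t,y)\in\partial\varphi(y)$ and put $\cH(t,y)=H(t,y)u(t,y)$. The basic move is a \emph{toss}, on an interval $[s,s+\epsilon]$, with probability $q\in(0,1)$ and endpoints $y^\pm$ such that $Y_s=qy^++(1-q)y^-$. Let
\[
m_t=\PP(B^1_{s+\epsilon}-B^1_s\le x\,|\,\cF_t),
\]
with $x$ chosen so that $m_s=q$. Then $0<m_t<1$ before the final time, and $m_{s+\epsilon}\in\{0,1\}$. Set
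\begin{equation}\label{toss}
Y_t=y^-+m_t(y^+-y^-),\qquad\Delta_t=m_tD_t,\qquad\dot D_t=\frac{\cH(t,Y_t+m_tD_t)-\cH(t,Y_t)}{m_t},
\end{equation}
with $D_s=\Delta_s/q$. In each application the last equation is Lipschitz in $D$ on the relevant set, so it has an adapted pathwise solution. Then both $Y$ and $Y'$ solve (\ref{eq}) on the interval, with $F=f_t=\cH(t,Y_t)$.

The toss \emph{succeeds} if $m_{s+\epsilon}=1$, and it then ends at $(Y,\Delta)=(y^+,D_{s+\epsilon})$. Otherwise it ends at $(y^-,0)$. We use infinitely many independent tosses with probabilities bounded away from $1$, so a.s.\ one of them fails. Unless stated otherwise, after the first failure we keep $Y=Y'$ constant, with $f_t=\cH(t,Y_t)$.

The constructions consist of stages $n\ge N$, with deterministic summable lengths, which follow one another and accumulate at a time $t_*<T$. The integer $N$ is taken large, and $C,c$ do not depend on $n$ or $N$. The processes $Y,Y'$ will belong to $\cS^2$, and $U,U',f$ to $\LL^2$. The equation then shows that $Z,Z'\in\LL^2$.

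\subsection{Non-separable matrices}

At a conical point of $\varphi$, the difference $\Delta$ can be turned freely, provided $\ip{G\dot\Delta}{\Delta}$ stays positive. If $H$ is not separable, turning it alternately at two such points makes it shrink.

\begin{lemma}\label{Lloop}
If $H$ is not separable, there exist $t_*\in(0,T)$, points $A_0\ne A_1$, a two-dimensional subspace $\Pi\ni A_1-A_0$, vectors $v_0,v_1\in\Pi$ not parallel to $A_1-A_0$, a number $q\in(0,1)$ and $C^1$ paths $\gamma_0,\gamma_1:[0,1]\to\Pi$ such that, with $G_i=G(t_*,A_i)$,
\[
\gamma_i(0)=v_i,\qquad\gamma_i(1)=q^2v_{1-i},\qquad\ip{G_i\dot\gamma_i}{\gamma_i}>0\ \text{ on }[0,1].
\]
\end{lemma}

\begin{proof}
Suppose first that some $G_0=G(t_*,A_0)$ is not symmetric. By continuity we may take $t_*\in(0,T)$. Choose $w_1,w_2$, orthonormal for the symmetric part of $G_0$, with $\kappa=\ip{G_0w_2}{w_1}>0$. The path $\gamma(s)=q^{2s}(w_1\cos2\pi s+w_2\sin2\pi s)$ satisfies
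\[
\ip{G_0\dot\gamma}{\gamma}=2q^{4s}(\log q+\pi\kappa),
\]
which is positive for $q$ close to $1$. Take $\gamma_0=\gamma_1=\gamma$, $v_0=v_1=w_1$ and $A_1=A_0+\epsilon w_2$ with $\epsilon$ small.

If $H$ is symmetric, we can choose $t_*,A_0,A_1$ so that the norms $|v|_i=\ip{G_iv}{v}^{1/2}$ are not proportional. Their ratio is not constant on some plane $\Pi\ni A_1-A_0$. Choose $v_0,v_1\in\Pi$, not parallel to $A_1-A_0$, with $|v_1|_0/|v_0|_0>|v_1|_1/|v_0|_1$. Rescale $v_1$ so that $1$ lies strictly between these two numbers. Then $q^2|v_{1-i}|_i>|v_i|_i$ for $i=0,1$ and $q$ close to $1$. In polar coordinates for $(\Pi,|\cdot|_i)$, let the radius and the angle of $\gamma_i$ be affine in $s$.
\end{proof}

In the next two proofs $i\in\{0,1\}$ denotes the parity of $n$, and $y_i^-=(A_i-qA_{1-i})/(1-q)$.

\begin{proof}[Proof of Theorem \ref{T2}(a)]
Let $\varphi(y)=|y-A_0|+|y-A_1|$ and $u(y)=\sum_j(y-A_j)/|y-A_j|$, with $0/0=0$. Then $\partial\varphi(A_i)$ is the closed unit ball centred at $u(A_i)$. Fix a small $\delta>0$. If all previous tosses succeeded, stage $n$ starts, at time $t_n$, from
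\[
Y=A_i,\qquad\Delta=q^nw,\qquad|w-v_i|\le\delta,
\]
where $w$ is $\cF_{t_n}$-measurable. For $n=N$ take $w=v_i$.

\smallskip\textbf{Step 1.} \emph{A rotation, of length $n^{-2}$.} Keep $Y=A_i$ and let
\[
\Delta_t=q^n\gamma(n^2(t-t_n)),\qquad\gamma(s)=\gamma_i(s)+(1-s)(w-v_i).
\]
For $\delta$ small and $N$ large, $\ip{G(t,A_i)\dot\gamma}{\gamma}\ge c$ and $|\gamma|+|\dot\gamma|\le C$. Put
\[
U'=u(Y'),\qquad f=H(t,Y')U'-\dot\Delta,\qquad U=G(t,A_i)f .
\]
Both $Y$ and $Y'$ then have the drift required by (\ref{eq}) with $F=f$. Moreover,
\[
U-u(A_i)=\Delta/|\Delta|-G(t,A_i)\dot\Delta+O(q^n).
\]
Consequently
\[
|U-u(A_i)|^2\le1-cn^2q^n+C(q^n+n^4q^{2n})\le1 ,
\]
that is, $U\in\partial\varphi(A_i)$. The rotation ends with $\Delta=q^{n+2}v_{1-i}$.

\smallskip\textbf{Step 2.} \emph{A toss, of length $q^{2n}$.} Its probability is $q$, and its endpoints are $y^+=A_{1-i}$ and $y^-=y_i^-$. The process $D$ starts at the centre of the ball $\{|D-q^{n+1}v_{1-i}|\le\delta q^{n+1}\}$. Consider the right-hand side of the equation for $D$ on this ball.

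If $m\le q/2$, the points $Y$ and $Y+mD$ stay at distance at least $c$ from $A_0$ and $A_1$. The right-hand side is then Lipschitz in $D$ and bounded by $C|D|$. If $m\ge q/2$, it is bounded by $8b/q$. It is again Lipschitz in $D$, because $Y+mD$ is at distance at least $cq^n$ from the line through $A_0$ and $A_1$.

So $D$ moves by at most $Cq^{2n}<\delta q^{n+1}$ and stays in the ball. On success we are in the starting position of stage $n+1$.

The processes $Y,Y',U,U',f$ are bounded, and $Y_T=Y'_T\in\{y_0^-,y_1^-\}$ a.s. Since $Y_{t_N}\ne Y'_{t_N}$, the two solutions are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
\textbf{Step 1.} \emph{The convex set.} Choose orthonormal coordinates in which $A_0=0$, $A_1\in\R e_1$ and $\Pi=\mathrm{span}(e_1,e_2)$. Write $y=(\bar y,y_d)$ and identify $\R^{d-1}$ with $\{y_d=0\}$, which contains $\Pi$ since $d\ge3$. For $x\in\R^{d-1}$ define
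\begin{gather*}
x^n=A_i+n^{-2}e_2,\qquad V_n=(x^n,n^{-4}),\qquad\chi_n(x)=2n^{-2}x_2+n^{-7}|x|,\\
\psi_n(x)=n^{-4}+\chi_n(x-x^n)=x_2^2-(x_2-n^{-2})^2+n^{-7}|x-x^n| .
\end{gather*}
Let $\Sigma$ be the segment $[y_0^-,y_1^-]$, which contains $A_0$ and $A_1$. Let $\varphi$ be the indicator of
\[
E=\{y:\ \mathrm{dist}(y,\Sigma)\le1,\quad y_d\ge\psi_n(\bar y)\text{ for all }n\ge N\}.
\]
For $N$ large, the functions $\psi_n$ are $1$-Lipschitz and nonpositive on $\Sigma$. Hence $E$ contains the $cn^{-2}$-neighbourhood of $\Sigma+n^{-2}e_d$.

For $j\ne n$ we have $|n^{-2}-j^{-2}|\ge c\max(n^{-3},j^{-3})$, so $\psi_j(x^n)\le n^{-4}-cn^{-6}$. Within distance $cn^{-6}$ of $V_n$, the set $E$ therefore coincides with the cone $V_n+\{y:y_d\ge\chi_n(\bar y)\}$. With $l=2n^{-2}e_2$ and $\theta=n^{-7}$, this gives
\begin{equation}\label{cone}
\partial\varphi(V_n)=\{(\bar u,u_d):\ |\bar u+u_dl|\le-\theta u_d\}.
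\end{equation}

\textbf{Step 2.} \emph{The processes.} Put $\hat\gamma=(\gamma_i,\chi_n(\gamma_i))$. It differs from $\gamma_i$ by $O(n^{-2})$ in $C^1$. Stage $n$ starts from $(Y,\Delta)=(A_i+n^{-2}e_d,\,q^nv_i)$ and has four phases, each of length $n^{-2}$.
\begin{enumerate}
\item $(Y,\Delta)$ moves affinely to $(V_n,\,q^n\hat\gamma(0))$.
\item $Y$ stays at $V_n$, and $\Delta$ runs through $q^n\hat\gamma$, the parameter increasing at rate $n^2$.
\item $(Y,\Delta)$ moves affinely to $(A_i+(n+1)^{-2}e_d,\,q^{n+2}v_{1-i})$.
\item We make a toss with probability $q$, $y^+=A_{1-i}+(n+1)^{-2}e_d$ and $y^-=y_i^-+(n+1)^{-2}e_d$. The selection is $u=0$, so $D$ is constant.
\end{enumerate}
On success we reach the starting position of stage $n+1$. By Step 1 and convexity, $Y$ and $Y'$ stay in $E$. Outside phase 2 we take $U=U'=0$. In phase 2 we put $\nu=\bar\Delta/|\bar\Delta|$ and
\[
U'=(l+\theta\nu,-1),\qquad g=G(t,V_n)\dot\Delta,\qquad U=U'-g .
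\]
The vector $U'$ is an outward normal to $E$ at $Y'$. To check (\ref{cone}) for $U$, let $\tilde g=\bar g+g_dl$. Then $\bar U+U_dl=\theta\nu-\tilde g$, $-U_d=1+g_d>0$, and $\ip{g}{\Delta}/|\bar\Delta|=\ip{\tilde g}{\nu}+\theta g_d$. By Lemma \ref{Lloop},
\[
|\theta\nu-\tilde g|^2-\theta^2(1+g_d)^2\le|\tilde g|^2-2\theta\,\frac{\ip{g}{\Delta}}{|\bar\Delta|}\le Cn^4q^{2n}-cn^{-5}q^n\le0 .
\]
Thus $U\in\partial\varphi(V_n)$.

\smallskip\textbf{Step 3.} \emph{The generator.} Let $\beta,\beta'$ be the drifts of $Y,Y'$. Put $f=H(t,Y)U-\beta$ and $f'=H(t,Y')U'-\beta'$. These processes are bounded. In phases 1 and 3, $|f'-f|=|\dot\Delta|\le Cq^n\le C|\Delta|$. In phase 2, $f'-f=(H(t,Y')-H(t,V_n))U'$. At all other times $f=f'=0$. So $|f'-f|\le C|\Delta|$ throughout, and
\[
F(t,y)=f_t+(f'_t-f_t)\,\frac{\ip{y-Y_t}{\Delta_t}}{|\Delta_t|^2}\,\mathbf 1_{\Delta_t\ne0}
\]
satisfies $(H_4)$, with $F(\cdot,0)$ bounded. Both $Y$ and $Y'$ solve (\ref{eq}) with this generator.
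\end{proof}

\subsection{Separable matrices}

\begin{proof}[Proof of Theorem \ref{T2}(c)]
Take $S_t=H(t,0)$, so that $\lambda$ is $C^1$. Since $\lambda$ depends on $y$, there are $t_*\in(0,T)$, a point $A$ and a unit vector $v$ such that
\[
h(t,x)=\ip{G(t,A+xv)v}{v}^{-1}=\lambda(t,A+xv)/\ip{S_t^{-1}v}{v}
\]
satisfies $\partial_xh\le-c_1<0$ near $(t_*,0)$.

Define a continuous nondecreasing function $\psi'$ on $(-\infty,0)$ as follows. It equals $2^n$ on $[-2\cdot4^{-n},-4^{-n}]$ for $n\ge1$, is affine between these intervals, and is constant to their left. Its primitive $\psi$ extends continuously to $0$. Let $\varphi(A+xv)=\psi(x)$ for $x\le0$, and $\varphi=+\infty$ elsewhere. The vector $u=h\psi'Gv$ satisfies $\ip{u}{v}=\psi'$, so it is a subgradient, and $Hu=h\psi'v$. We can therefore work in the coordinate $x$, with $\cH=h\psi'$.

Let $x_n=-\frac32\,4^{-n}$ and $q_n=\exp(-c_12^{n-1}/n^2)$. Stage $n$ starts from $Y=x_n$ and $0<\Delta\le8^{-n}$, and has three phases.
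\begin{enumerate}
\item For a time $n^{-2}$, keep $Y=x_n$, with $f=\cH(t,x_n)$. Then
\[
\dot\Delta=2^n\big(h(t,x_n+\Delta)-h(t,x_n)\big)\le-c_12^n\Delta ,
\]
so at the end $0<\Delta\le8^{-n}q_n^2$.
\item Make a toss of length $n^{-2}$, with probability $q_n$ and $y^+=y^-=x_n$. The process $D$ is positive and decreasing, so on success $\Delta\le8^{-n}q_n$.
\item Move $Y$ affinely to $x_{n+1}$ in time $8^{-n}$, with $f=\cH(t,Y)-\dot Y$ and $\dot\Delta=\cH(t,Y')-\cH(t,Y)$. On $[x_n,-4^{-n-1}]$ the Lipschitz constant of $\cH$ is at most $C8^n$. Hence $0<\Delta\le C8^{-n}q_n\le8^{-n-1}$.
\end{enumerate}
If the first failure occurs in stage $n$, then $|f|,|U|,|U'|\le C2^n$ on $[t_N,T]$, and $\zeta\le C2^n$. For $n>N$ this event has probability at most $q_{n-1}$. So $U,U',f\in\LL^2$, and $\E e^{\zeta^p}<\infty$ for $p<1$, because $\sum_nq_{n-1}\exp(C2^{np})<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}(a)]
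Define $\tau(t)$ by $\int_0^{\tau(t)}dr/\rho(r)=c_1(T-t)$. Choose $c_1\le1/8$ so small that $\epsilon=\rho(\tau)\le1/2$ on $[0,T]$. For $t<T$, let $\theta$ be a primitive of $1/\tau$, and put $\nu=(\cos\theta,\sin\theta)$, $\nu^\perp=(-\sin\theta,\cos\theta)$,
\[
G=I+\epsilon\,(\nu\otimes\nu^\perp+\nu^\perp\otimes\nu),\qquad r=\tau\epsilon,\qquad\Delta=r\nu .
\]
Set $G(T)=I$, $\Delta_T=0$ and $H=G^{-1}$.

We check the modulus. Let $s<t$ and $\delta=t-s$, and note that $|\dot\tau|\le1$. If $\tau(t)\le\delta$, then $\tau(s)\le2\delta$, so $|G(t)-G(s)|\le C\rho(\delta)$. Otherwise, concavity gives $|\dot G|\le C\rho(\tau)/\tau\le C\rho(\delta)/\delta$ on $[s,t]$, with the same conclusion. The same bound follows for $H$.

Concavity also gives $-\epsilon^2/4\le\dot r\le0$. Moreover $G\dot\Delta=(\dot r+\epsilon^2)\nu+\epsilon(1+\dot r)\nu^\perp$. So $U=\nu-G\dot\Delta$ satisfies
\[
|U|^2\le(1-\tfrac34\epsilon^2)^2+\epsilon^2\le1 .
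\]
Take $\varphi(y)=|y|$, $\eta=0$ and $F=HU=H\nu-\dot\Delta$. Then $(0,0,U)$ and $(\Delta,0,\nu)$ are two strong solutions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}(b)]
Let $\varphi(y)=e^y$, so that $\cH(y)=(2-\sin3y)e^y$. Put $y_n=2\pi n$ and $\kappa_n=e^{y_n}$. Then $\cH(y_n+x)=\kappa_n\cH(x)$. Since $\cH'(0)=-1$, we can fix $\delta>0$ with $\cH'\le-1/2$ on $[0,2\delta]$. Put $t_\delta=\int_0^\delta dx/\cH(x)$ and $q=e^{-t_\delta/6}$.

A \emph{cycle} at level $n$ starts from $Y=y_n$ and $0<\Delta\le\delta$. First, both processes follow $\dot y=\cH(y)$, with $f=0$, for a time $t_\delta/\kappa_n$. This brings $Y$ to $y_n+\delta$ and multiplies $\Delta$ by at most $q^3$. Then we make a toss of length $\kappa_n^{-3}$, with probability $q$, $y^+=y_n$ and $y^-=y_n+\delta/(1-q)$. During the toss $|\dot D|\le C\kappa_nD$, so $D$ grows by a factor at most $1/q$. A successful cycle thus multiplies $\Delta$ by at most $q$.

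Stage $n$ consists of $K_n=\lfloor\kappa_n/n^2\rfloor$ cycles and one more toss. This toss has length $\kappa_n^{-3}$, probability $q_n=q^{K_n/2}$, and endpoints $y^+=y_{n+1}$, $y^-=y_n-2\pi q_n/(1-q_n)$. On success $\Delta\le\delta q_n/q\le\delta$. Both the length of the stage and its contribution to $\int f^2dt$ are at most $Cn^{-2}$. Take $t_*=T/2$.

After a failure in stage $n$, let $Y=Y'$ follow $\dot y=-e^y$ until $T$, with $f=\cH(Y)+e^Y$. Over this period $\int f^2dt\le16\int e^{2Y}dt\le C\kappa_n$. Since $e^{-Y}$ increases at unit speed, $\eta$ is bounded. On this event we therefore have $\zeta^2\le C\kappa_n$, and $|Y|,|Y'|,|U|,|U'|\le C\kappa_n$ on $[t_N,T]$. For $n>N$ its probability is at most $q_{n-1}\le\exp(-c\kappa_n/n^2)$. This gives the required integrability of the solutions, and $\E e^{\zeta^p}<\infty$ for $p<2$.
\end{proof}

\subsection{A Markovian example}

This example is modelled on the explosion of branching Brownian motion with a rapidly growing branching rate (see It\^o and McKean \cite{IM}).

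\begin{proof}[Proof of Proposition \ref{P}(c)]
The second component of a solution is $-X$. The first component $W$ solves
\begin{equation}\label{kpp}
W_t=\E_t\int_t^TX_s\sin W_s\,ds .
\end{equation}
One solution is $W=0$. We construct another one from a subsolution.

Let $v\in C^2(\R;[0,1])$ be nondecreasing, equal to $(x^+)^3$ for $x\le1/2$ and constant for $x\ge1$. Put $R(t)=R_0-2\log(T-t)$ and $V_t=v(B_t-R(t))$. The process $V$ vanishes near $T$, a.s. Where $x=B_t-R(t)>0$, we have $X_t\ge\kappa\dot R^2$ with $\kappa=e^{R_0-T/2}/4$. Hence, there,
\[
\tfrac12v''-\dot Rv'+X\sin v\ \ge\ \tfrac12v''-\dot Rv'+\tfrac12\kappa\dot R^2v .
\]
For $0<x\le1/2$ the right-hand side equals $x(3-3\dot Rx+\kappa\dot R^2x^2/2)$. For $x\ge1/2$ it is at least $\kappa\dot R^2/16-C(1+\dot R)$, and $\dot R\ge2/T$. Both expressions are nonnegative if $R_0$ is large. For $x\le0$ the left-hand side vanishes. It\^o's formula then gives $V\le\Psi(V)$, where
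\[
\Psi(W)_t=\E_t\int_t^Te^{-\int_t^sX_rdr}X_s(W_s+\sin W_s)\,ds .
\]
The map $\Psi$ is monotone and preserves the set of $[0,\pi]$-valued processes. So the iterates $\Psi^j(V)$ increase to a fixed point $W$, which solves (\ref{kpp}) by It\^o's formula. Its martingale part is square integrable, and $W_0\ge\Psi(V)_0>0$. The two solutions have different deterministic initial values, hence different laws.
\end{proof}

\section{Annex}

\subsection{Truncated Moreau--Yosida regularization}

Let $\varphi\ge\varphi(0)=0$. Put $\theta(x)=|x|^2/2$ for $|x|\le1$ and $\theta(x)=|x|-1/2$ otherwise, so that $\nabla\theta$ is the projection on the unit ball. Define
\[
\varphi_n(y)=\min_{z\in\R^d}\{\varphi(z)+n\theta(y-z)\},
\]
and let $J_ny$ be the minimizer closest to $y$. The function $\varphi_n$ is finite and convex, and $0\le\varphi_n\le\varphi$. Every $u\in\partial\varphi_n(y)$ satisfies $u\in\partial\varphi(J_ny)$ and $u=n\nabla\theta(y-J_ny)$. Hence $\varphi_n$ is differentiable and $|\nabla\varphi_n|\le n$.

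The monotonicity of $\partial\varphi$ and the firm nonexpansiveness of $\nabla\theta$ give $\ip{u-u'}{y-y'}\ge|u-u'|^2/n$, where $u'=\nabla\varphi_n(y')$. So $\nabla\varphi_n$ is $n$-Lipschitz. Finally, $\ip{u}{J_ny}\ge0$ and $y-J_ny$ is a positive multiple of $u$, whence $|y-J_ny|\le|y|$. If $|u|<n$, then $y-J_ny=u/n$. Therefore
\begin{equation}\label{my}
|y-J_ny|^2\le n^{-2}|\nabla\varphi_n(y)|^2+|y|^2\,\mathbf 1_{|\nabla\varphi_n(y)|=n} .
\end{equation}

\subsection{Basic inequalities}

The following two lemmas are standard.

\begin{lemma}\label{LA}
Let $\Delta\in\cS^2$, $\Gamma\in\LL^2$, and let $\Xi\ge0$ be progressively measurable with $\E\int_s^t\Xi\,dr<\infty$. Let $Q$ be a continuous semimartingale with local martingale part $M$. Suppose that on $[s,t]$, for a constant $\kappa\ge1$,
\[
\kappa^{-1}|\Delta|^2\le Q\le\kappa|\Delta|^2,\qquad dQ\ge(\kappa^{-1}|\Gamma|^2-\Xi)dr+dM,\qquad d\langle M\rangle\le\kappa|\Delta|^2(|\Gamma|^2+\Xi)dr .
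\]
Then
\begin{equation}\label{basic}
\E_s\sup_{[s,t]}|\Delta|^2\le C(\kappa)\,\E_s\Big[|\Delta_t|^2+\int_s^t\Xi_rdr\Big].
\end{equation}
\end{lemma}

\begin{proof}
The bound on the bracket shows that $M$ is a martingale. Hence $\E_s\int_s^t|\Gamma|^2dr$ is at most a constant times the right-hand side of (\ref{basic}). Next, $Q_r\le Q_t+\int_s^t\Xi\,dv+|M_t-M_r|$. By the Burkholder--Davis--Gundy and Young inequalities,
\[
\E_s\sup_{r\in[s,t]}|M_t-M_r|\le\frac1{2\kappa}\E_s\sup_{[s,t]}|\Delta|^2+C\,\E_s\int_s^t(|\Gamma|^2+\Xi)dr ,
\]
and (\ref{basic}) follows.
\end{proof}

\begin{lemma}\label{LB}
Let $\alpha\ge0$ be progressively measurable and integrable, and let $\Delta$ and $A$ be continuous adapted processes. If $\E_r\int_r^t\alpha_vdv\le A_r$ for $r\in[s,t]$, then
\[
\E_s\int_s^t\alpha_r|\Delta_r|^2dr\le\E_s\Big[\sup_{[s,t]}A\cdot\sup_{[s,t]}|\Delta|^2\Big].
\]
\end{lemma}

\begin{proof}
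Let $D_r=\sup_{[s,r]}|\Delta|^2$, with $D_{s-}=0$. By Fubini's theorem and optional projection,
\[
\E_s\int_s^t\alpha_rD_rdr=\E_s\int_{[s,t]}\Big(\E_r\int_r^t\alpha_vdv\Big)dD_r\le\E_s\int_{[s,t]}A_rdD_r .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMO} Bahlali, K.; Mezerdi, B.; Ouknine, Y. - \textit{Prevalence of backward stochastic differential equations with unique solution}, J. Appl. Math. Stoch. Anal., no. 2, pp. 123--136, 2004.

\bibitem{Br} Br\'ezis, H. - \textit{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{CR} Chassagneux, J.-F.; Richou, A. - \textit{Obliquely reflected backward stochastic differential equations}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56, no. 4, pp. 2868--2896, 2020.

\bibitem{CDS} Colombini, F.; De Giorgi, E.; Spagnolo, S. - \textit{Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 6, pp. 511--559, 1979.

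\bibitem{DT} Delbaen, F.; Tang, S. - \textit{Harmonic analysis of stochastic equations and backward stochastic differential equations}, Probab. Theory Related Fields 146, pp. 291--336, 2010.

\bibitem{GRR12} Gassous, A.; R\u{a}\c{s}canu, A.; Rotenstein, E. - \textit{Stochastic variational inequalities with oblique subgradients}, Stochastic Process. Appl. 122, pp. 2668--2700, 2012.

\bibitem{GRR} Gassous, A.; R\u{a}\c{s}canu, A.; Rotenstein, E. - \textit{Multivalued backward stochastic differential equations with oblique subgradients}, Stochastic Process. Appl. 125, pp. 3170--3195, 2015; arXiv:1310.0977.

\bibitem{GP} Gegout-Petit, A.; Pardoux, E. - \textit{\'Equations diff\'erentielles stochastiques r\'etrogrades r\'efl\'echies dans un convexe}, Stochastics Stochastics Rep. 57, pp. 111--128, 1996.

\bibitem{GY} Geiss, S.; Ylinen, J. - \textit{Decoupling on the Wiener space, related Besov spaces, and applications to BSDEs}, Mem. Amer. Math. Soc. 272, 2021; arXiv:1409.5322.

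\bibitem{HT} Hu, Y.; Tang, S. - \textit{Multi-dimensional BSDE with oblique reflection and optimal switching}, Probab. Theory Related Fields 147, pp. 89--121, 2010.

\bibitem{IM} It\^o, K.; McKean, H.P. - \textit{Diffusion Processes and Their Sample Paths}, Springer, 1965.

\bibitem{JZ} Jackson, J.; \v{Z}itkovi\'{c}, G. - \textit{Existence and uniqueness for non-Markovian triangular quadratic BSDEs}, SIAM J. Control Optim. 60, 2022; arXiv:2101.12302.

\bibitem{LS} Lions, P.-L.; Sznitman, A.-S. - \textit{Stochastic differential equations with reflecting boundary conditions}, Comm. Pure Appl. Math. 37, pp. 511--537, 1984.

\bibitem{PP} Pardoux, E.; Peng, S. - \textit{Adapted solution of a backward stochastic differential equation}, Systems Control Lett. 14, pp. 55--61, 1990.

\bibitem{PR} Pardoux, E.; R\u{a}\c{s}canu, A. - \textit{Backward stochastic differential equations with subdifferential operator and related variational inequalities}, Stochastic Process. Appl. 76, pp. 191--215, 1998.

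\bibitem{PRbook} Pardoux, E.; R\u{a}\c{s}canu, A. - \textit{Stochastic Differential Equations, Backward SDEs, Partial Differential Equations}, Springer, 2014.

\bibitem{W} Wang, S. - \textit{Universal existence and generic uniqueness for quadratic BSDE systems in a two-player stochastic differential game}, arXiv:2609.29762, 2026.

\end{thebibliography}
\end{document}
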